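\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{theorem}[definition]{\sc Theorem}
\newtheorem{lemma}[definition]{\sc Lemma}
\newtheorem{proposition}[definition]{\sc Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\vep}{\varepsilon}
\newcommand{\Lap}{\Delta_H}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Uniqueness classes for Finsler diffusion]{Sharp uniqueness classes for the Finsler heat equation and non-uniqueness for Finsler nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Finsler heat, porous medium and fast diffusion equations are known to be solvable for growing initial data under the growth conditions of the Euclidean theory. This paper shows that the classical uniqueness theorems do not carry over. For the Finsler heat equation with a norm whose gradient is $\theta$-H\"older continuous, we prove uniqueness for data of order $|x|^k$ with $k<(1+\theta)/(1-\theta)$. This exponent is sharp in dimensions $N\ge3$: for an explicit strictly convex norm, a smooth datum of essentially critical growth has a continuum of solutions with the same growth. Thus Tychonoff's theorem fails, already for polynomial growth. The same mechanism disproves the Finsler analogues of the B\'enilan--Crandall--Pierre uniqueness theorem for porous medium exponents close to one, and of the Herrero--Pierre uniqueness theorem for every fast diffusion exponent.
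\end{abstract}

\maketitle

\section{Introduction}

For the classical diffusion equations, the growth conditions under which the Cauchy problem can be solved also define classes of uniqueness. Tychonoff \cite{Ty} proved this for the heat equation and solutions bounded by $Ce^{C|x|^2}$. B\'enilan, Crandall and Pierre \cite{BCP} proved it for the porous medium equation (PME) $\partial_tu=\Delta u^m$, $m>1$, and growth of order $|x|^{2/(m-1)}$. For the fast diffusion equation (FDE), $0<m<1$, Herrero and Pierre \cite{HP} obtained existence and uniqueness with no growth condition. Here and below $u^m:=|u|^{m-1}u$. All three theorems allow solutions to change sign.

Let $H\in C^1(\R^N\setminus\{0\})$ be a norm with strictly convex unit ball, and set
\[
a(\xi):=H(\xi)\nabla H(\xi),\qquad \Lap u:=\div a(\nabla u).
\]
We consider the Cauchy problem
\begin{equation}\label{CP}
\partial_tu=\Lap u^m\ \text{ in }\R^N\times(0,T),\qquad u(\cdot,0)=u_0 .
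\end{equation}
For $m=1$ this is the Finsler heat equation, whose $L^2$ theory is due to Ohta and Sturm \cite{OS}. Akagi, Ishige and Sato showed that the Euclidean \emph{existence} theory survives for every such norm. They treated data of Gaussian growth for $m=1$ in \cite{AIS1}. In \cite{AIS2} they used a localized form of Minty's trick to treat signed data of the optimal growth for $m>1$, and non-negative data of arbitrary growth for $m<1$. These works do not address whether the solutions are unique.

We shall see that in general they are not. Existence rests on bounds for a single solution, which use only the coercivity and linear growth of $a$. Uniqueness concerns differences of solutions, and it turns out to depend on the modulus of continuity of $a$.

\begin{definition}\label{D:sol}
Let $u_0\in L^\infty_{\rm loc}(\R^N)$. A \emph{solution} of \eqref{CP} is a function $u\in L^\infty_{\rm loc}(\R^N\times[0,T))$ with $\nabla u^m\in L^2_{\rm loc}(\R^N\times[0,T))$ such that
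\[
\iint\big(u\,\partial_t\varphi-a(\nabla u^m)\cdot\nabla\varphi\big)\,dx\,dt+\int u_0\,\varphi(\cdot,0)\,dx=0
\]
for all $\varphi\in C_c^\infty(\R^N\times[0,T))$. It is \emph{global} if $T=\infty$. It belongs to \emph{Tychonoff's class}, respectively to $\mathcal P_k$, if on each compact subinterval of $[0,T)$ it satisfies $|u|\le Ce^{C|x|^2}$, respectively $|u|\le C(1+|x|)^k$, for some $C$.
\end{definition}

These are local-energy solutions in the sense of \cite{AIS2} that are locally bounded up to $t=0$.

\subsection{Finsler heat equation}

For $0\le\theta<1$ put
\[
\gamma:=\frac{1+\theta}{1-\theta}.
\]

\begin{theorem}[Uniqueness]\label{T:uni}
Let $m=1$ and $0\le\theta<1$. Assume that $\nabla H$ is $\theta$-H\"older continuous on the unit sphere {\rm(}no assumption if $\theta=0${\rm)}. If $|u_0(x)|\le C(1+|x|)^k$ with $0\le k<\gamma$, then \eqref{CP} has exactly one solution in Tychonoff's class. It is global and belongs to $\mathcal P_k$.

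If $\nabla H$ is Lipschitz continuous on the unit sphere, then every datum has at most one solution in Tychonoff's class.
\end{theorem}

The last assertion is the classical weighted energy estimate. In the H\"older case, the theorem gives only a polynomial class. Our main result says that nothing more is true. For $0<\theta<1$ set $r:=1+\theta$ and
\begin{equation}\label{Htheta}
H_\theta(\xi):=\Big((|\xi_1|^r+|\xi_2|^r)^{2/r}+\xi_3^2+\dots+\xi_N^2\Big)^{1/2}.
\end{equation}
This norm is strictly convex, and its gradient is $\theta$-H\"older continuous on the unit sphere.

\begin{theorem}[Sharpness, and failure of Tychonoff's theorem]\label{T:heat}
Let $m=1$, $N\ge3$, $0<\theta<1$ and $H=H_\theta$. There is $u_0\in C^\infty(\R^N)$ such that $|u_0(x)|\le C_k(1+|x|)^k$ for every $k>\gamma$, and such that \eqref{CP} has a continuum of global solutions in $\bigcap_{k>\gamma}\mathcal P_k$.
\end{theorem}

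Letting $\theta\to0$, we see that sublinear growth guarantees uniqueness for every norm, and that no growth rate $|x|^{1+\vep}$ does.

\subsection{Finsler PME and FDE}

\begin{theorem}[Non-uniqueness for nonlinear diffusion]\label{T:nl}
Let $0<\theta<1$ and $H=H_\theta$.
\begin{enumerate}
\item[\rm(i)] Let $N\ge2$. There is $k=k(\theta)>1$ with the following property. For every $1\le m<1+1/k$ there is a datum with $|u_0(x)|\le C(1+|x|)^k$ for which \eqref{CP} has two distinct global solutions in $\mathcal P_k$. The same holds for the $\ell^r$ norm of $\R^N$.
\item[\rm(ii)] Let $N\ge3$ and $\theta<m<1$. There is $u_0\in L^\infty_{\rm loc}(\R^N)$ for which \eqref{CP} has two distinct global solutions.
\end{enumerate}
\end{theorem}

For $m>1$ in (i) we have $k<2/(m-1)$. Hence the datum and both solutions lie strictly inside the class of \cite{BCP}, in which \cite{AIS2} constructs global solutions. By (ii), for every $m\in(0,1)$ there is a norm for which the uniqueness theorem of \cite{HP} fails.

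The three theorems have a common explanation. Suppose that a solution has a large gradient $Ge_2$. For the norm \eqref{Htheta}, a small perturbation $W$ then diffuses in the $x_1$-direction according to
\[
\partial_tW\approx G^{1-\theta}\,\partial_1\big(|\partial_1W|^{\theta-1}\partial_1W\big).
\]
This is the singular $r$-Laplace equation. Its solutions have tails of order $Gt^{1/(1-\theta)}|x_1|^{-\gamma}$ instead of Gaussian ones (see DiBenedetto and Herrero \cite{DH}). A rapidly oscillating layer provides a large gradient for a short time and then disappears by cancellation. While it lasts, it carries perturbations over a long distance. An infinite chain of layers, acting one after another, carries a signal from infinity to a bounded set.

The closest earlier phenomenon known to us is the non-uniqueness found by Kruzhkov and Panov \cite{KP} for scalar conservation laws with H\"older continuous flux. In contrast, for $m=1$ and $H=H_\theta$ our equation is homogeneous, has a strongly monotone flux, and has a Gaussian fundamental solution.

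\medskip\noindent{\bf Structure of the paper.}
Section \ref{S:pre} collects comparison and compactness results and the properties of $H_\theta$. Theorems \ref{T:uni}, \ref{T:heat} and \ref{T:nl} are proved in Sections \ref{S:uni}, \ref{S:heat} and \ref{S:nl}. Section \ref{S:open} states what remains open.

\medskip\noindent{\bf Notation.}
We write $H_0$ for the dual norm of $H$, $r':=r/(r-1)$, $|\xi'|_r:=(|\xi_1|^r+|\xi_2|^r)^{1/r}$, and $\Gamma(z,t):=(4\pi t)^{-1/2}e^{-z^2/4t}$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Preliminaries}\label{S:pre}

\subsection{Comparison and compactness}

For $m=1$ and any norm, comparison on bounded cylinders follows by testing with $(u-v)_+$. For $m\ne1$ we only use $H=H_\theta$, whose flux is strongly monotone by Lemma \ref{L:flux}. We then rely on the following results of Alt--Luckhaus \cite{AL} and Otto \cite{Ot}. They also hold when $x_3$ is a periodic variable. Let $\Omega$ be a bounded Lipschitz domain.
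\begin{enumerate}
\item[(C1)] For $f\in L^\infty(\Omega)$ and a constant $\Lambda$, there is a unique bounded energy solution $S_\Omega(t)[f,\Lambda]$ with initial value $f$ and lateral value $\Lambda$. It is continuous in $t$ with values in $L^1(\Omega)$.
\item[(C2)] Let $u$ be a bounded energy subsolution and $v$ a bounded energy supersolution. If $u\le\Lambda\le v$ on the lateral boundary for some constant $\Lambda$, then $\|(u-v)_+(t)\|_{L^1(\Omega)}$ is non-increasing.
\item[(C3)] Any two bounded energy solutions satisfy Kato's inequality
\[
\partial_t(u-v)_+\le\div\big(\one_{\{u>v\}}(a(\nabla u^m)-a(\nabla v^m))\big)\quad\text{in }\mathcal D'.
\]
\end{enumerate}

On smooth functions of $H_0(x)$, the operator $\Lap$ acts as the radial Laplacian, and in particular linearly \cite[Theorem 1.1]{AIS1}. This gives two barriers.
\begin{enumerate}
\item[(B1)] If $m\ge1$ and $k(m-1)<2$, then $Ke^t(\rho^2+H_0^2)^{k/2}$ is a supersolution for $t\le T$, provided $\rho$ is large in terms of $K$, $T$, $k$, $m$, $N$.
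\item[(B2)] If $m<1$, then $(K+K't)^{1/(1-m)}(R^2-H_0^2)^{-2/(1-m)}$ is a supersolution in $\{H_0<R\}$, provided $K'$ is large in terms of $R$, $m$, $N$.
\end{enumerate}

\begin{lemma}\label{L:cpt}
Let $u_n$ be energy solutions in $\Omega_n\times(0,\infty)$, where the $\Omega_n$ exhaust $\R^N$. Assume that $(u_n)$ is bounded on compact subsets of $\R^N\times[0,\infty)$, and that on each compact set $u_n(\cdot,0)=u_0$ for large $n$. Then a subsequence converges to a global solution of \eqref{CP}, almost everywhere and weakly in $L^2_{\rm loc}(\R^N)$ at each $t>0$.
\end{lemma}

\begin{proof}
Caccioppoli's inequality bounds $\nabla u_n^m$ in $L^2_{\rm loc}(\R^N\times[0,\infty))$. Hence the local estimates (A1) and (A2) of \cite{AIS2} hold. The localized Minty argument of \cite[Section 2]{AIS2} uses only these estimates and the equation on a fixed ball, and it gives the assertion.
\end{proof}

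\subsection{The norm $H_\theta$}

For $H=H_\theta$ we have $a_i(\xi)=|\xi'|_r^{1-\theta}|\xi_i|^{\theta-1}\xi_i$ for $i=1,2$, and $a_i(\xi)=\xi_i$ for $i\ge3$. In particular, $\Lap w=\Delta w$ if $w$ is independent of $x_1$ or of $x_2$.

\begin{lemma}\label{L:flux}
Let $H=H_\theta$.
\begin{enumerate}
\item[\rm(i)] $(a(\xi)-a(\eta))\cdot(\xi-\eta)\ge\theta|\xi-\eta|^2$ and $|a_2(\xi)-\xi_2|\le|\xi_1|$.
\item[\rm(ii)] Let $w=\lambda|(x_1-x_1^0)/X|^{r'}+\tilde w$, where $\tilde w$ is independent of $x_1$. Then $\partial_1[a_1(\nabla w)]$ has the sign of $\lambda$, and its absolute value is comparable to
\[
|\lambda|^\theta X^{-r}\,|(\partial_1w,\partial_2w)|_r^{1-\theta},
\]
with constants depending only on $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Off the axes, the Hessian of $\frac12|\xi'|_r^2$ is at least $\theta|\xi'|_r^{1-\theta}\operatorname{diag}(|\xi_i|^{\theta-1})\ge\theta I$. Moreover, $a_2$ has the sign of $\xi_2$, and $|\xi_2|\le|a_2|\le|\xi'|_r\le|\xi_1|+|\xi_2|$. This proves (i).

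Put $s=|\xi_1|^{\theta-1}\xi_1$. Then $a_1=(|s|^{r'}+|\xi_2|^r)^{(1-\theta)/r}s$, so that
\[
|\xi'|_r^{1-\theta}\le\partial a_1/\partial s\le\theta^{-1}|\xi'|_r^{1-\theta}.
\]
For $\xi=\nabla w$, the quantity $s$ is affine in $x_1$ with slope $\operatorname{sgn}(\lambda)(r'|\lambda|)^\theta X^{-r}$, and $\xi_2$ is independent of $x_1$. This proves (ii).
\end{proof}

\section{Uniqueness for the Finsler heat equation}\label{S:uni}

In this section $m=1$ and $H$ is as in Theorem \ref{T:uni}. We allow $\theta=1$ for the Lipschitz case.

\subsection{Two estimates}

The first estimate is a form of the co-coercivity of gradients of convex functions.

\begin{lemma}\label{L:alg}
For all $\xi,\eta,h\in\R^N$,
\[
(a(\xi)-a(\eta))\cdot h\le(a(\xi)-a(\eta))\cdot(\xi-\eta)+C\big(|\eta|^{1-\theta}|h|^{1+\theta}+|h|^2\big).
\]
\end{lemma}

\begin{proof}
By homogeneity, $|a(\eta+h)-a(\eta)|\le C(|\eta|^{1-\theta}|h|^\theta+|h|)$. Hence the convex function $\Phi=H^2/2$ satisfies
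\begin{align*}
\Phi(\xi)+a(\xi)\cdot(\eta+h-\xi)&\le\Phi(\eta+h)\\
&\le\Phi(\eta)+a(\eta)\cdot h+C\big(|\eta|^{1-\theta}|h|^{1+\theta}+|h|^2\big).
\end{align*}
It remains to use $\Phi(\eta)-\Phi(\xi)\le-a(\eta)\cdot(\xi-\eta)$.
\end{proof}

The second is a Bernstein estimate of Bakry--Ledoux type (compare \cite{Oh} for smooth Finsler manifolds). What matters here is that its constant does not depend on the norm.

\begin{lemma}\label{L:grad}
A spatially periodic solution $v$ with $|v(\cdot,0)|\le M$ satisfies $|v|\le M$ and $2tH(\nabla v)^2\le M^2$.
\end{lemma}

\begin{proof}
Suppose first that the datum is smooth, and that $H^2$ is smooth with positive definite Hessian away from the origin. Then $\nabla v$ is bounded, it is continuous for $t>0$, and $v$ is smooth where $\nabla v\ne0$ (see \cite{LSU,OS}).

On the set $\{\nabla v\neq0\}$ let $\mathcal M=\partial_t-\div(Da(\nabla v)\nabla\,\cdot\,)$. We have $\mathcal M\partial_iv=0$, and also $\mathcal Mv=0$ by homogeneity. Thus $\mathcal Mv^2=-2H(\nabla v)^2$, and $\mathcal MH(\nabla v)^2\le0$ by convexity. Consequently $Q=v^2+2tH(\nabla v)^2-\vep t$ satisfies $\mathcal MQ<0$ there. A maximum of $Q$ exceeding $M^2$ would be attained at a point with $t>0$ and $\nabla v\ne0$, which is impossible.

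In general, approximate the datum in $L^2$, and approximate $H$ by norms $H_n$ of the above kind. Since $H$ is $C^1$, the fluxes $a_n$ converge to $a$ uniformly on the unit sphere. Monotonicity of $a$ gives, on the torus,
\[
\frac{d}{dt}\|v_n-v\|_2^2\le C\sup_{|\xi|=1}|a_n-a|\,\big(\|\nabla v_n\|_2^2+\|\nabla v\|_2^2\big).
\]
Hence $v_n\to v$ in $L^2$, and the bounds pass to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{T:uni}}

A global solution in $\mathcal P_k$ is obtained from the Dirichlet problems on large balls with zero lateral data, using (B1) and Lemma \ref{L:cpt}.

Let $u$ be any solution in Tychonoff's class, and fix a compact time interval. Let $\Psi\ge|u_0|$ be the barrier (B1). For small $t_1$, the radial solution $\Theta=(t_1-t)^{-N/2}\exp(H_0^2/4(t_1-t))$ grows faster than $|u|$. Comparison with $\Psi+\vep\Theta$ on large balls gives $|u|\le\Psi$ for $t\le t_1/2$. By iteration, $u\in\mathcal P_k$.

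Choose $p\ge2$ and $\delta>0$ with $k(1+\delta)+N/p<\gamma$. For $R\ge1$ let $v_R$ be the periodic solution whose datum equals $u_0$ on the period cube $(-R^{1+\delta},R^{1+\delta})^N$. By Lemma \ref{L:grad},
\[
|\nabla v_R|\le CMt^{-1/2},\qquad M:=R^{k(1+\delta)}.
\]
Put $W=u-v_R$, $\omega=\exp(-\sqrt{1+|x/R|^2})$ and $y(t)=\int|W|^p\omega\,dx$. We test the difference of the equations with $|W|^{p-2}W\omega$. This is justified by the polynomial bounds and Caccioppoli's inequality. Lemma \ref{L:alg} with $\eta=\nabla v_R$ and $h=-W\nabla\log\omega$ yields
\[
y'\le C(Mt^{-1/2})^{1-\theta}R^{-1-\theta}\int|W|^{p-1+\theta}\omega\,dx+CR^{-2}y .
\]
By H\"older's inequality the integral is at most $CR^{N(1-\theta)/p}y^{1-(1-\theta)/p}$. Since $t^{-(1-\theta)/2}$ is integrable, we obtain
\[
y(t)^{1/p}\le C\big(y(0)^{1/p}+MR^{N/p-\gamma}\big).
\]
Both terms tend to zero as $R\to\infty$, the first because $W(\cdot,0)$ vanishes on the period cube. Thus $u(t)=\lim_{R\to\infty}v_R(t)$ in $L^p_{\rm loc}$. The functions $v_R$ depend only on $u_0$, so $u$ is unique.

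If $\theta=1$, let $W$ be the difference of two solutions, and let $\omega=\exp(-\lambda|x|^2/(1-C_1\lambda t))$ with $\lambda$ and $C_1$ large. Lemma \ref{L:alg} gives
\[
\frac{d}{dt}\int W^2\omega\,dx\le\int W^2\big(C|\nabla\log\omega|^2+\partial_t\log\omega\big)\omega\,dx\le0 .
\]
Hence $W=0$ for $t<1/(C_1\lambda)$, and we iterate. \qed

\section{Non-uniqueness for the Finsler heat equation}\label{S:heat}

In this section $m=1$ and $H=H_\theta$. It suffices to treat $N=3$, since solutions extend trivially to more variables. We write $z=x_3$.

\subsection{Outline}

The datum is a sum of oscillating layers. Layer $j$ lies at distance $R_j$ from the origin and at height $|z|\approx\ell_j$. It depends on $z$ and on only one of $x_1,x_2$, so on its own it solves the linear heat equation. Successive layers point in perpendicular directions, and their horizontal projections overlap.

Layer $j$ receives a positive signal at distance $R_{j+1}$, spreads it along its own length, and has disappeared by time $T_j$. Ordinary diffusion in $z$ then passes the signal to layer $j-1$. Each step loses only a power of $j$, whereas $R_j=e^{j^2}$. This is why the exponent comes out sharp.

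Our barriers will be subsolutions for the operator
\[
\mathcal Lw:=\partial_tw-\partial_1[a_1(\nabla w)]-\partial_2^2w-\partial_z^2w .
\]
The following application of Stampacchia's method controls the error made in replacing $a_2(\nabla w)$ by $\partial_2w$.

\begin{lemma}\label{L:St}
Let $Q=\Omega\times(t_1,t_2)$, where $\Omega\subset\R^3$ is a box, and let $u$ be an energy solution in $Q$. Let $w$ be Lipschitz continuous, with $\mathcal Lw\le0$ weakly in $Q$ and $w\le u$ on the parabolic boundary. Then
\[
w\le u+C|Q|^{1/5}\|\partial_1w\|_\infty\quad\text{in }Q,
\]
where $C$ depends only on $\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:flux}(i), $\partial_tw\le\div(a(\nabla w)+E)$ with $|E|\le\vep:=\|\partial_1w\|_\infty$. Let $Z_k=(w-u-k)_+$ and $\mu(k)=|\{Z_k>0\}|$ for $k\ge0$. Strong monotonicity and the parabolic Sobolev inequality give
\[
\|Z_k\|_{L^{10/3}(Q)}^2\le C\Big(\sup_t\|Z_k(t)\|_2^2+\|\nabla Z_k\|_{L^2(Q)}^2\Big)\le C\vep^2\mu(k).
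\]
Hence $\mu(l)\le(C\vep/(l-k))^{10/3}\mu(k)^{5/3}$ for $l>k$. Stampacchia's iteration lemma \cite{St} shows that $\mu(C\vep|Q|^{1/5})=0$.
\end{proof}

\subsection{The initial datum}

Fix even functions $\chi,\eta\in C_c^\infty(\R;[0,1])$ as follows. The function $\chi$ equals $1$ for $2\le|s|\le6$ and is supported in $\{1<|s|<7\}$. The function $\eta$ equals $1$ on $[-\frac12,\frac12]$ and is supported in $(-1,1)$.

Let $j\ge j_0$, where $j_0$ is large. All constants in this section are independent of $j$ and $j_0$. Put
\begin{gather*}
R_j=e^{j^2},\qquad\ell_j=(j!)^{-4},\qquad T_j=j^4\ell_j^2,\qquad U_j=((j-1)!)^{15/(1-\theta)},\\
A_j=j^{3/(1-\theta)}\,U_j\,(R_{j+1}/\ell_j)^\gamma .
\end{gather*}
Then $U_j$ and $\ell_j^{-1}$ are $R_j^{o(1)}$, and $A_j=R_j^{\gamma+o(1)}$. Moreover,
\begin{equation}\label{scales}
\ell_{j-1}^2=j^4T_j,\qquad\ell_j^2=(j+1)^4T_{j+1},\qquad U_{j+1}\ge j^{15}U_j ,
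\end{equation}
and the amplitude $A_j$ has been chosen so that
\begin{equation}\label{key}
R_{j+1}^{-r}\Big(\frac{A_j}{\ell_j}\Big)^{1-\theta}=\frac{j^3U_j^{1-\theta}}{\ell_j^2}=\frac{j^{-12}U_{j+1}^{1-\theta}}{\ell_j^2}.
\end{equation}

Let $F_j(s,t)$ and $g_j(z,t)$ be the bounded solutions of the one-dimensional heat equation with
\[
F_j(s,0)=A_j\,\chi(s/R_j)\cos(s/\ell_j),\qquad g_j(z,0)=\chi(z/\ell_j).
\]
Let $y_j=x_2$ for even $j$, and $y_j=x_1$ for odd $j$. Define
\[
V_j(x,t):=F_j(y_j,t)\,g_j(z,t),\qquad u_0:=\sum_{j\ge j_0}V_j(\cdot,0).
\]
The summands have disjoint supports, and the $j$-th one vanishes for $|x|\le R_j$. Hence $u_0$ is smooth, and $|u_0|\le C_k(1+|x|)^k$ for all $k>\gamma$. Clearly $|V_j|\le A_j$ and $|\partial_sF_j|\le CA_j/\ell_j$.

We call a quantity \emph{negligible} if it is $O(R_j^{-n})$ for every $n$.

\begin{lemma}\label{L:layer}
\begin{enumerate}
\item[\rm(i)] $V_j(\cdot,T_j)$ is negligible.
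\item[\rm(ii)] $V_j$ and $\partial_zV_j$ are negligible on the sets
\[
\{|z|\ge\ell_{j-1}/8,\ t\le T_j\}\quad\text{and}\quad\{|z|\le\ell_j/2,\ t\le T_{j+1}\}.
\]
\item[\rm(iii)] $\partial_sF_j+A_j\ell_j^{-1}e^{-t/\ell_j^2}\sin(s/\ell_j)$ is negligible for $\frac52R_j\le|s|\le\frac{11}2R_j$ and $t\le T_j$.
\item[\rm(iv)] If $\beta\ge0$ is even and supported in $[-7\ell,7\ell]$, then
\[
(\Gamma(\cdot,t)*\beta)(z)\ge c\|\beta\|_1\Gamma(z,t)\quad\text{for }t\ge\ell^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use the Fourier transform in $s$. Frequencies above $1/(2\ell_j)$ are damped by the factor $e^{-j^4/4}$. The lower frequencies involve $\hat\chi$ only at arguments of size at least $R_j/(2\ell_j)$. Assertions (ii) and (iii) follow from the Gaussian decay of $\Gamma$; in (ii) the Gaussian factor is at most $e^{-cj^4}$ by \eqref{scales}. For (iv), note that $\Gamma(z-y,t)+\Gamma(z+y,t)\ge2e^{-y^2/4t}\Gamma(z,t)$.
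\end{proof}

\subsection{Lower bounds for approximate solutions}

For $J>j_0$ and $\sigma\in[-1,1]$, let $u^{J,\sigma}$ be the solution in the cube $\Omega_J=(-4R_{J+1},4R_{J+1})^3$ with initial value $\sum_{j\le J}V_j(\cdot,0)$ and lateral value $2\sigma A_J$. In this subsection $u:=u^{J,1}$.

\begin{lemma}\label{L:base}
For $j_0\le j\le J$ we have
\begin{equation}\label{base}
u\ge V_j-1\quad\text{for }x\in\Omega_J,\ |z|\le\ell_{j-1}/8,\ T_{j+1}\le t\le T_j .
\end{equation}
\end{lemma}

\begin{proof}
Define $B:=B_j$ on $[T_{j+1},T_j)$ for $j<J$, and $B:=B_J$ on $[0,T_J)$, where
\[
B_j=\eta\Big(\frac{4z}{\ell_{j-1}}\Big)V_j+\sum_{j_0\le i<j}\eta\Big(\frac{4z}{\ell_{i-1}}\Big)\Big(1-\eta\Big(\frac{2z}{\ell_i}\Big)\Big)V_i .
\]
The terms have disjoint supports in $z$, and each is independent of $x_1$ or of $x_2$. Therefore $\Lap B_j=\Delta B_j$.

By Lemma \ref{L:layer}(ii), the contribution of the $i$-th term to $(\partial_t-\Delta)B_j$ is negligible in terms of $i$, for each $i\le j$. By Lemma \ref{L:layer}(i) and (ii), the jump of $B$ at $T_{j+1}$ is negligible in terms of $j$. The sum of all these errors is less than $1$ when $j_0$ is large.

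Now $B=u$ at $t=0$, and $B\le A_J\le u$ on $\partial\Omega_J$. Since adding a constant preserves solutions, comparison gives $u\ge B-1$. Finally, $B_j=V_j$ for $|z|\le\ell_{j-1}/8$.
\end{proof}

\begin{lemma}[Transmission of the signal]\label{L:signal}
For $j_0\le j\le J$ we have
\begin{equation}\label{signal}
u(x,T_j)\ge U_j\quad\text{if }\ |y_{j+1}|\le R_{j+1},\ \ 3R_j\le|y_j|\le5R_j,\ \ |z|\le\ell_j .
\end{equation}
\end{lemma}

\begin{proof}
We use downward induction on $j$. By symmetry we may assume $y_j=x_2$. Write
\[
\ell=\ell_j,\quad R=R_{j+1},\quad X=4R,\quad U=U_{j+1},\quad t_*=T_{j+1},
\]
and $G(z,t)=\ell\,\Gamma(z,t-t_*)$. All cylinders below lie in $\{|z|<\ell_{j-1}/8,\ t_*<t<T_j\}$, where \eqref{base} holds. They have measure at most $CR^2$, and our barriers satisfy $|\partial_1w|\le CU/R$. The error in Lemma \ref{L:St} is therefore at most $CUR^{-3/5}\le1$.

\smallskip\noindent\emph{Step 1. The incoming signal persists.}
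Let $j<J$, and let $h(z,t)$ solve the heat equation with $h(z,t_*)=U\eta(z/\ell_{j+1})$. In the cylinder where $|x_1-X|<R$ and $|x_2|<R$, consider
\[
w=V_j+h-U\Big(\Big|\frac{x_1-X}{R}\Big|^{r'}+\frac{x_2^2}{R^2}\Big)-C_1\frac{j^{-12}U}{\ell^2}(t-t_*)-2 .
\]
Here $|(\partial_1w,\partial_2w)|_r\le CA_j/\ell$. By Lemma \ref{L:flux}(ii) and \eqref{key},
\[
\partial_1[a_1(\nabla w)]\ge-Cj^{-12}U\ell^{-2}.
\]
Hence $\mathcal Lw\le0$ for a suitable constant $C_1$.

On the lateral boundary we have $w\le V_j-1\le u$, because $h\le U$ everywhere and $h$ is negligible for $|z|=\ell_{j-1}/8$. At $t=t_*$ and $|z|\le\ell_{j+1}$, we have $u\ge U$ by the induction hypothesis and $V_j\le1$ by Lemma \ref{L:layer}(ii), so $w\le u$. At $t=t_*$ and $|z|>\ell_{j+1}$ we use \eqref{base}.

We apply Lemma \ref{L:St}, and argue in the same way around $x_1=-X$. Since $T_j=j^4\ell^2$ and $R_j/R\le e^{-2j}$, we find
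\[
u\ge V_j+h-Cj^{-8}U\quad\text{for }|x_1|=X,\ |x_2|\le8R_j .
\]
By Lemma \ref{L:layer}(iv), $h\ge cj^{-4}UG$ for $t\ge\ell^2$. Thus
\begin{equation}\label{input}
u\ge V_j+cj^{-4}UG-Cj^{-8}U\quad\text{for }|x_1|=X,\ |x_2|\le8R_j,\ t\ge\ell^2 .
\end{equation}

\smallskip\noindent\emph{Step 2. The layer conducts the signal.}
Let
\[
E=\{(x_2,t):\tfrac52R_j\le|x_2|\le\tfrac{11}2R_j,\ |\sin(x_2/\ell)|\ge\tfrac12,\ \ell^2\le t\le2\ell^2\}.
\]
Let $\varphi$ solve $\partial_t\varphi-\partial_2^2\varphi=\ell^{-2}\one_E$, with $\varphi=0$ for $t\le\ell^2$. Then $0\le\varphi\le1$ and $|\partial_2\varphi|\le C/\ell$. For a small constant $c_1\le1$ put
\[
\psi=c_1j^3U_jG\varphi,\qquad w=V_j+\psi+U_j\big(|x_1/X|^{r'}-2\big)-1 ,
\]
in the cylinder where $|x_1|<X$ and $|x_2|<8R_j$.

For $(x_2,t)\in E$ we have $G\le C$, and $g_j\ge cG$ by Lemma \ref{L:layer}(iv). Lemma \ref{L:layer}(iii) and $A_j\gg j^3U_j$ then give $|\partial_2w|\ge c(A_j/\ell)G$. Since $G^{1-\theta}\ge cG$ there, Lemma \ref{L:flux}(ii) and \eqref{key} yield
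\[
\partial_1[a_1(\nabla w)]\ge cj^3U_j\ell^{-2}G\,\one_E
\]
throughout the cylinder. On the other hand,
\[
(\partial_t-\partial_2^2-\partial_z^2)w=c_1j^3U_j\ell^{-2}G\,\one_E .
\]
Hence $\mathcal Lw\le0$ if $c_1$ is small.

We check the parabolic boundary. Wherever $\psi\le U_j$, we have $w\le V_j-1\le u$. This covers the initial time and the faces $|x_2|=8R_j$ and $|z|=\ell_{j-1}/8$, where $\psi$ is negligible.

There remain the points with $|x_1|=X$ and $\psi>U_j$. If $j=J$, then $w\le2A_J=u$ at such points. If $j<J$, we note that $t\ge\ell^2$ and $G\ge j^{-3}$ there, and that $\psi\le j^{-12}UG$ by \eqref{scales}. Then \eqref{input} gives
\[
u\ge V_j+(cj^{-4}-Cj^{-5})UG\ge V_j+\psi\ge w .
\]
Lemma \ref{L:St} now shows that $u\ge w-1$.

Finally, let $t=T_j$, $|z|\le\ell$ and $3R_j\le|x_2|\le5R_j$. Then $G\ge cj^{-2}$. Also $\varphi\ge c$, because $|\sin(x_2/\ell)|\ge\frac12$ on a fixed fraction of each period and $T_j-2\ell^2\ge\ell^2$. By Lemma \ref{L:layer}(i), $|V_j|\le1$. Therefore
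\[
u\ge cjU_j-2U_j-3\ge U_j .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:heat}}

Let $I(v)$ be the mean of $v(\cdot,T_{j_0})$ over the set in \eqref{signal} with $j=j_0$. By Lemma \ref{L:signal}, $I(u^{J,1})\ge1$. The proofs above remain valid when every $F_j$ is replaced by $-F_j$. Applying them to $-u^{J,-1}$ gives $I(u^{J,-1})\le-1$.

By comparison, $I(u^{J,\sigma})$ is continuous in $\sigma$. So for each $\lambda\in[-1,1]$ there is $\sigma_J$ with $I(u^{J,\sigma_J})=\lambda$. For every $k>\gamma$, a barrier (B1) independent of $J$ dominates the initial and lateral values of $|u^{J,\sigma_J}|$. Lemma \ref{L:cpt} then yields a global solution $u_\lambda\in\bigcap_{k>\gamma}\mathcal P_k$ with initial value $u_0$ and $I(u_\lambda)=\lambda$. \qed

\section{Finsler PME and FDE}\label{S:nl}

In this section $H=H_\theta$, and
\[
\kappa:=23+21\gamma,\qquad k:=4\kappa(\kappa+1).
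\]
We treat the two cases of Theorem \ref{T:nl} together, working in $\R\times Y$.
\begin{itemize}
\item In case (i), $1\le m<1+1/k$, $N=2$ and $Y=\R$.
\item In case (ii), $\theta<m<1$, $N=3$ and $Y=\R\times\T$, where $\T=\R/2\pi\mathbb Z$ carries normalized measure.
\end{itemize}
Higher dimensions follow by trivial extension, and in case (i) this also works for the $\ell^r$ norm. Functions independent of $x_1$ solve our equation if and only if they solve the Euclidean equation $\partial_tv=\Delta v^m$ on $Y$.

\subsection{Outline}

For $m\ne1$ we can no longer add constants to solutions, so we measure errors in $L^1$. We enlarge the domain step by step. At each step, an oscillating layer placed just outside the old domain makes the new boundary value reproduce the effect of the old one. Write $D(X,b)=\{|x_1|<X,\ |x_2|<b\}\subset\R\times Y$.

\begin{proposition}\label{P:step}
Let $X,b,\Lambda\ge1$, $b'\ge b+1$ and $0<\vep<1$. Put $D=D(X,b)$ and $D'=D(X,b')$, and let $|f|\le\Lambda$ on $D$. Then there are $\Lambda'\ge\Lambda$ and an extension $f'$ of $f$ to $D'$, with $|f'|\le\Lambda'$, such that
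\begin{align*}
\int_D\big(S_D(1)[f,\Lambda]-S_{D'}(1)[f',\Lambda']\big)_+\,dx&\le\vep,\\
\int_D\big(S_{D'}(1)[f',-\Lambda']-S_D(1)[f,-\Lambda]\big)_+\,dx&\le\vep .
\end{align*}
In case {\rm(i)} one can take $\Lambda'\le C(\Lambda Xb/\vep)^\kappa$, where $C$ depends only on $m$ and $\theta$.
\end{proposition}

We use the following known facts about the Euclidean equation.
\begin{enumerate}
\item[(E1)] On $Y$, comparison and $L^1$-contraction hold for bounded integrable solutions. Bounded solutions satisfy interior H\"older estimates, and they are smooth where they do not vanish \cite{Li,Va}.
\item[(E2)] Let $m\ge1$ and $Y=\R$. Suppose that a sequence of data differs by $o(1)$ in $L^1$ from a sequence of probability densities converging weakly to $\delta_0$. Then the solutions at time $1$ converge locally uniformly to the fundamental solution, which is positive at the origin. This combines (E1), the $L^1$--$L^\infty$ smoothing effect, and the uniqueness of the fundamental solution \cite{Va}.
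\item[(E3)] Let $m<1$, and let $\psi(x_2)$ be a high power of a cut-off function that varies on two intervals of length $\lambda$. For two solutions, $J=\int_Y|v_1-v_2|\psi$ satisfies $J'\le C\lambda^{-1-m}J^m$. If the solutions are ordered, the same bound holds for $|J'|$ \cite{HP}.
\item[(E4)] Let $m<1$. In $\R^2$, local $L^1$ bounds that are uniform in time imply interior $L^\infty$ bounds \cite{HP}. A non-negative locally bounded solution is, at each time, either identically zero or everywhere positive \cite{DGV}.
\item[(E5)] Let $m>1$. On $\R$ there are non-trivial solutions $t^{-\alpha}\Phi(yt^{-\beta})$ with compactly supported $\Phi$, $(m-1)\alpha+2\beta=1$, $\beta>0$, and $\alpha/\beta$ arbitrarily large (Hulshof \cite{Hu}; see also \cite{BHV}).
\end{enumerate}

\subsection{The layer}

We fix a non-trivial bounded Euclidean solution $\cV$ whose initial value is compactly supported in $\{y>0\}$. We denote its space variables by $(y,\zeta)$ and its time by $s$; the variables $\zeta$ and $x_3$ are absent in case (i).

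In case (i) we require $\|\cV(s)\|_1\le C(1+s)^{-\kappa}$. For $m=1$ we start from a high derivative of a bump function. For $m>1$ we take a space-time translate of a solution in (E5), which is possible because $\alpha-\beta\to1/(m-1)>\kappa$ as $\alpha/\beta\to\infty$. In case (ii) we start from $\chi(y)\sin\zeta$, where $\chi$ is a bump function.

Let $C_0$ be a large constant depending on $m$ and $\theta$, and set
\[
P=C_0\Lambda Xb/\vep,\qquad\delta=P^{-1},\qquad t_0=P^{-10}.
\]
The wavelength $\ell$ and the amplitude $A$ of the layer are chosen as follows.
\begin{itemize}
\item In case (i), $\ell=P^{-20}$ and $A=P^\kappa$. Then $1\le A^{m-1}\le P$.
\item In case (ii), $\ell=1/n$ and $A=n^\sigma$, where $1+\gamma<\sigma<2/(1-m)$. Such a $\sigma$ exists because $m>\theta$. The integer $n$ will be taken large after $P$ has been fixed.
\end{itemize}
Put $\tau=\ell^2A^{1-m}$ and $L=X/\ell$. Then
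\begin{equation}\label{param}
\begin{aligned}
&\tau\le P^{-40},\quad A\ell L^{-\gamma}\ge P^3&&\text{in case (i)},\\
&\tau\to0,\quad A\ell L^{-\gamma}\to\infty\quad\text{as }n\to\infty&&\text{in case (ii)}.
\end{aligned}
\end{equation}
Define
\[
V_0=A\,\cV\Big(\frac{|x_2|-b}{\ell},\frac{x_3}{\ell},0\Big),\qquad f'=f\ \text{ on }D,\qquad f'=V_0\ \text{ on }D'\setminus D .
\]
Let $\Lambda'$ be a sufficiently large constant multiple of $A$.

We prove the first inequality of Proposition \ref{P:step}. The second follows by applying the same argument to $-f$ and $-\cV$. Write
\[
u=S_D(t)[f,\Lambda],\qquad u'=S_{D'}(t)[f',\Lambda'].
\]
Let $V$ and $v$ be the Euclidean solutions on $Y$ with data $V_0$ and $V_0-\Lambda\one_{\{|x_2|<b\}}$, respectively. By (C2), $u'\ge v$. By (E1), $|v|\le CA$ and $\|v(t)-V(t)\|_1\le2\Lambda b$.

The layer disappears quickly. In case (i) let $T=P^{-20}$. Up to time $T$, the function $V$ is the sum of two rescaled copies of $\cV$. This follows from linearity if $m=1$, and from the disjointness of their supports if $m>1$. Hence $\|V(T)\|_1\le CA\ell(T/\tau)^{-\kappa}\le P^{-2}$.

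In case (ii), $V$ vanishes on the lines $x_3\in\pi\ell\mathbb Z$ by oddness. In each strip between these lines, we compare $|V|$ with a separable solution in $x_3$ on an interval twice as long. This shows that $V=0$ for $t\ge T:=C\tau$.

In both cases $T\le t_0/2$, and
\begin{equation}\label{vL1}
\|v(t)\|_{L^1(Y)}\le2\Lambda b+P^{-2}\quad\text{for }t\ge T .
\end{equation}

\subsection{Estimates for the extended problem}

The first lemma says that the layer does little harm.

\begin{lemma}\label{L:harm}
We have $\int_D(u-u')_+(t_0)\,dx\le\vep$.
\end{lemma}

\begin{proof}
We first claim that, for $t\le t_0$,
\begin{equation}\label{inner}
v\ge-2\Lambda\ \text{ on }\{|x_2|\le b-\delta\},\qquad\int_{\{|x_2|<b-\delta\}}|v+\Lambda|\le CP^{-2}.
\end{equation}

In case (i), the diffusivity $m|v|^{m-1}$ is at most $CP$. In $\{|x_2|<b\}$ we may therefore compare $v^m$ with the functions
\[
-\Lambda^m\pm CA^me^{CP^5t}\,\frac{\cosh(P^2x_2)}{\cosh(P^2b)},
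\]
truncated at the levels $\pm\sup|v|^m$. This gives $|v+\Lambda|\le CA^me^{-P}\le P^{-3}$ for $|x_2|\le b-\delta$, and \eqref{inner} follows.

In case (ii), take a smooth function $\Psi\ge1$ on $(0,\infty)$ that equals $1$ on $[1,\infty)$ and equals $s^{-2/(1-m)}$ near $0$. Then $|(\Psi^m)''|\le C\Psi$. Hence
\[
(\Lambda^{1-m}+CP^2t)^{1/(1-m)}\,\Psi\big((b-|x_2|)/\delta\big)
\]
is a supersolution in $\{|x_2|<b\}$ dominating $-v$. This gives the first part of \eqref{inner}. The second part follows from (E3) with $v_1=v$, $v_2=-\Lambda$ and $\lambda=\delta$.

Combining \eqref{vL1} with \eqref{inner}, we obtain
\begin{equation}\label{outer}
\int_{\{|x_2|>b-3\delta\}}|v(t_0)|\le C\Lambda\delta .
\end{equation}

Let $\varphi$ be a cut-off function that equals $1$ on $D_*:=D(X-2\delta,b-3\delta)$, is supported in $D(X-\delta,b-2\delta)$, and satisfies $|\nabla\varphi|\le CP$. In $D(X,b-\delta)$, both $u$ and $u'$ are at least $-2\Lambda$ for $t\le t_0$. Caccioppoli's inequality for $(\Lambda^m-u^m)_+$ and $(\Lambda^m-(u')^m)_+$, with $m\le2$, therefore gives
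\[
\int_0^{t_0}\!\!\int_{\operatorname{supp}\varphi\,\cap\,\{u'<u\}}\big(|\nabla u^m|^2+|\nabla(u')^m|^2\big)\le CXb\Lambda^4 .
\]
Here we used $u\le\Lambda$. By (C3) and the Cauchy--Schwarz inequality,
\[
\int_{D_*}(u-u')_+(t_0)\,dx\le CPt_0^{1/2}Xb\Lambda^2\le CP^{-2}.
\]
On $D\setminus D_*$ we use $(u-u')_+\le(\Lambda-v)_+$, together with \eqref{inner} and \eqref{outer}. This part contributes at most $C\Lambda(X+b)\delta$. The total is at most $C\vep/C_0\le\vep$.
\end{proof}

The next lemma says that the layer carries mass inward from the faces $|x_1|=X$.

\begin{lemma}\label{L:carry}
There are $t_1\le T$ and a function $0\le W\le A$ on $Y$, supported in $\{|x_2-b|\le C\ell\}$, such that
\[
u'(t_1)\ge v(t_1)+W\ \text{ in }D',\qquad cA\ell L^{-\gamma}\le\mu:=\int_YW\le A\ell .
\]
In case {\rm(ii)}, $W$ is $2\pi\ell$-periodic in $x_3$.
\end{lemma}

\begin{proof}
Choose a small compact cylinder $\mathcal K=\overline O\times[s_0,s_1]$, with $s_0>0$, on which neither $\cV$ nor $\partial_y\cV$ vanishes. We may assume $t_1:=s_1\tau\le T$. Rescale by
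\[
x_1=\ell\xi,\quad x_2=b+\ell y,\quad x_3=\ell\zeta,\quad t=\tau s,
\]
and let $w=(v/A)^m$ in the new variables. We have $\Lambda b/(A\ell)\to0$, and the second half of the layer moves off to infinity. By (E1), $w\to\cV^m$ in $C^2(\mathcal K)$, as $P\to\infty$ in case (i) and as $n\to\infty$ in case (ii).

Fix a smooth function $\phi\ge0$ on $\mathcal K$ that vanishes near the parabolic boundary and satisfies $\phi(\cdot,s_1)\ge3$ on an open set $O'$. On $(-L,L)\times\mathcal K$ consider
\[
\underline w=w+M\big(|\xi/L|^{r'}-2+\phi\big).
\]
Both $\underline w$ and $\partial_y\underline w$ stay away from zero for small $M$. Since $\partial a_2/\partial\xi_2=1+O(|\xi_1/\xi_2|^r)$, we get
\[
\partial_s\underline w^{1/m}-\partial_y[a_2(\nabla\underline w)]-\partial_\zeta^2\underline w=O(M).
\]
On the other hand, $\partial_\xi[a_1(\nabla\underline w)]\ge cM^\theta L^{-r}$ by Lemma \ref{L:flux}(ii). Hence $\underline w^{1/m}$ is a subsolution if $M=cL^{-\gamma}$ with $c$ small.

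Near the parabolic boundary of $\mathcal K$ we have $\underline w<w$. Thus $\max\{w,\underline w\}$, repeated periodically in case (ii) and extended by $w$, defines a subsolution in $D'\times(0,t_1)$. It is bounded by $\Lambda'$, so it lies below $u'$ by (C2). At $s=s_1$ we have $\underline w\ge w+M$ on $(-L,L)\times O'$. We take $W=cAM$ on the copies of $O'$, and $W=0$ elsewhere.
\end{proof}

The mass that has been carried in now reproduces the old boundary value.

\begin{lemma}\label{L:big}
We have $u'\ge\Lambda$ on $\{|x_2|=b\}$ for $t_0\le t\le1$, in the sense of traces.
\end{lemma}

\begin{proof}
By symmetry of the construction it suffices to consider $x_2=b$. Let $\tilde v$ be the Euclidean solution with $\tilde v(t_1)=v(t_1)+W$. By (C2), $u'\ge\tilde v$ for $t\ge t_1$. Put $Z=\tilde v-v\ge0$.

\smallskip\noindent\emph{Case} (i). We have $\partial_tZ=\partial_2^2(dZ)$ with a coefficient $0\le d\le CP$. Hence $Z(T)$ has mass $\mu$, and
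\[
\int(x_2-b)^2Z(T)\,dx_2\le C\mu(\ell^2+PT)\le C\mu P^{-19}.
\]
Given $t\in[t_0,1]$, let $\rho=(\mu^{m-1}(t-T))^{1/(m+1)}\ge cP^{-5}$. Then
\[
\omega(y,s)=(\rho/\mu)\,\tilde v\big(b+\rho y,\,T+(t-T)s\big)
\]
is a Euclidean solution. Its initial value is a probability density with second moment at most $CP^{-9}$, plus an error. By \eqref{param} and \eqref{vL1}, the $L^1$ norm of the error is at most $C\Lambda b/\mu\le CP^{-2}$. So (E2) gives $\omega(0,1)\ge c$ when $C_0$ is large. Consequently,
\[
\tilde v(b,t)\ge c\mu^{2/(m+1)}\ge cP^2\ge\Lambda .
\]

\smallskip\noindent\emph{Case} (ii). Let $\rho=\mu^{-(1-m)/(1+m)}$. For any sequence $(z_n)$, the functions
\[
\omega_n(y,\zeta,t)=(\rho/\mu)\,\tilde v(b+\rho y,\,z_n+\rho\zeta,\,t)
\]
solve the FDE in $\R^2$. Their period in $\zeta$ tends to zero, because $(\ell/\rho)^{1+m}\le\tau$.

We measure mass per unit length in $\zeta$. For $t\ge T$, the part of $\omega_n$ coming from $v$ has $L^1$ norm $o(1)$ by \eqref{vL1}. The part coming from $Z$ is non-negative and has mass at most $1$. At time $t_1$ it has mass $1$ and is concentrated in $\{|y|\le C\ell/\rho\}$. By (E3), it keeps mass at least $\frac12$ in a fixed strip $\{|y|\le K\}$ up to time $2$.

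By (E1) and (E4), a subsequence converges locally uniformly in $\R^2\times(0,2)$ to a non-negative solution. This limit is not identically zero at any time, so it is positive by (E4). Since $(z_n)$ was arbitrary, $\tilde v(b,x_3,t)\ge c\mu/\rho$ for all $x_3$, all $t\in[t_0,1]$ and all large $n$, with $c$ independent of $n$. Finally, $\mu/\rho\to\infty$ by \eqref{param}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:step}]
By Lemma \ref{L:big} and $\Lambda'\ge\Lambda$, we have $u=\Lambda\le u'$ on $\partial D\times(t_0,1)$. Then (C2) and Lemma \ref{L:harm} give $\int_D(u-u')_+(1)\,dx\le\vep$. In case (i), $\Lambda'=CP^\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{T:nl}}

Let $R_0=2$ and $R_{j+1}=R_j^{2\kappa}$. Let $D_j=D(R_{j+1},R_j)$ for even $j$, and $D_j=D(R_j,R_{j+1})$ for odd $j$. Thus $D_{j+1}$ arises from $D_j$ by enlarging the shorter side.

Start with $f_0=0$ and $\Lambda_0=1$, and put $I=\int_{D_0}S_{D_0}(1)[0,1]\,dx>0$. Apply Proposition \ref{P:step} repeatedly, with $\vep_j=2^{-j-2}\min\{I,1\}$, exchanging the roles of $x_1$ and $x_2$ at each step. This produces constants $\Lambda_j$ and a function $u_0$ with $|u_0|\le\Lambda_j$ on $D_j$. Summing the errors, we see that $u_j^\pm=S_{D_j}(t)[u_0,\pm\Lambda_j]$ satisfy
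\begin{equation}\label{sep}
\int_{D_0}u_j^+(1)\,dx\ge\frac I2,\qquad\int_{D_0}u_j^-(1)\,dx\le-\frac I2\qquad\text{for all }j .
\end{equation}

In case (ii), the barrier (B2) bounds $u_j^\pm$ on compact sets, uniformly in $j$.

In case (i) we have $\Lambda_{j+1}\le C(2^j\Lambda_jR_jR_{j+1})^\kappa$. Therefore $\lambda_j=\log\Lambda_j/\log R_{j-1}$ satisfies
\[
\lambda_{j+1}\le\tfrac12\lambda_j+\kappa(2\kappa+1)+o(1).
\]
It follows that $\limsup\lambda_j\le2\kappa(2\kappa+1)<k$, and so $\Lambda_{j+1}\le CR_j^k$. Since $|x|\ge R_j$ outside $D_j$, we get $|u_0|\le C(1+|x|)^k$. As $k(m-1)<2$, a barrier (B1) independent of $j$ dominates $|u_j^\pm|$ on each bounded time interval.

In both cases Lemma \ref{L:cpt} yields global solutions $u^\pm$ with initial value $u_0$. They are distinct by \eqref{sep}, and in case (i) they belong to $\mathcal P_k$. \qed

\section{Remaining questions}\label{S:open}

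Theorems \ref{T:uni} and \ref{T:heat} determine the critical exponent for the class of norms with $\theta$-H\"older gradient when $N\ge3$. They do not decide the endpoint $k=\gamma$. For $N=2$, Theorem \ref{T:nl}(i) gives non-uniqueness with polynomial growth, but with an exponent larger than $\gamma$.

For the PME, our construction stays inside the class of \cite{BCP} only when $m$ is close to $1$, and larger $m$ remains open. For $m\ne1$ we have not proved a counterpart of Theorem \ref{T:uni}. In particular, we do not know whether the theorems of \cite{BCP,HP} extend to sign-changing solutions for all smooth norms.

\end{document}
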